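\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\Bbbk}
\newcommand\id[1]{\langle #1\rangle}
\newcommand\abel[1]{#1^{\mathsf{ab}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\title{Isomorphisms of generalized down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all generalized down-up algebras up to isomorphism, over an arbitrary field and with no restriction on the parameters. Besides the evident changes of generators there is exactly one further family of isomorphisms, which occurs at roots of unity. In the non noetherian case the parameters are recovered from traces and Fredholm indices on a generic Verma module. In the noetherian case they are recovered from determinants attached to a free bimodule resolution.
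\end{abstract}

\section{Introduction}

Let $\KK$ be any field. Given $r,s,\gamma\in\KK$ and $g\in\KK[h]$, put $f=rh+\gamma$. The \textit{generalized down-up algebra} $L(f,s,g)$ of Cassidy and Shelton \cite{CS04} has generators $u,d,h$ and relations
\[
 hu=uf(h),\qquad dh=f(h)d,\qquad du-sud=g(h).
\]
In their notation it is $L(-g,r,s,-\gamma)$. For $g=h$ the generator $h$ is redundant and one obtains the down-up algebra $A(r+s,-rs,\gamma)$ of Benkart and Roby \cite{BR98}. The algebras $L(h+1,1,g)$ are those of Smith \cite{Sm90}.

The monomials $u^ih^jd^l$ form a basis of $L(f,s,g)$, and the algebra is $\ZZ$-graded with $u,h,d$ in degrees $1,0,-1$. Being noetherian and being a domain are both equivalent to $rs\neq0$, see \cite{CS04}.

Benkart and Roby asked when two down-up algebras are isomorphic. Over an algebraically closed field, Carvalho and Musson \cite{CM00} answered the question in the noetherian case, assuming characteristic $0$ for one of four types. Chouhy and Solotar treated the non noetherian case.

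\begin{theorem*}[\cite{ChS16}]
Let $\KK$ be algebraically closed of characteristic $0$. Then $A(\alpha,0,\gamma)\cong A(\alpha',0,\gamma')$ exactly when $\alpha=\alpha'$ and $\KK\gamma=\KK\gamma'$.
\end{theorem*}

For polynomials $g$ of other degrees, the results we know of concern subfamilies. Bavula and Jordan \cite{BJ01} classified Smith's algebras in characteristic $0$, and the quantum affine spaces $L(rh,s,0)$, $rs\ne0$, are covered by \cite{Ga16}. Carvalho and Lopes \cite{CL09} computed the automorphisms of the conformal noetherian algebras with $r$ not a root of unity. Lopes and Razavinia \cite{LR20} classified the algebras given by the same relations with $\deg f\geq2$ and $s\neq0$, none of which is a generalized down-up algebra.

Here we treat the whole family. Let $\sim$ be the equivalence relation on triples generated by the following moves.
\begin{enumerate}[(a)]
 \item $(f,s,g)\sim(\tau^{-1}\circ f\circ\tau,\,s,\,c\,g\circ\tau)$, for $\tau\in\KK[h]$ of degree $1$ and $c\in\KK^\times$.
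 \item $(f,s,g)\sim(f^{-1},s^{-1},g)$ if $rs\neq0$, where $f^{-1}$ is the inverse for composition.
 \item $(rh+\gamma,s,h)\sim(sh+\gamma,r,h)$.
 \item $(h,1,1)\sim(h+1,1,1)$.
 \item $(rh,s,1)\sim(sh,r,1)$ if $r$ and $s$ are roots of unity of the same order.
\end{enumerate}

\begin{theorem}\label{main}
Over any field, $L(f,s,g)$ and $L(f',s',g')$ are isomorphic $\KK$-algebras if and only if $(f,s,g)\sim(f',s',g')$.
\end{theorem}

Thus only (a) and (c) are needed for non noetherian algebras, and only (a) and (b) are needed when $\deg g\geq2$. The theorem of \cite{ChS16} is the case $f=f'=0$, $\deg g=\deg g'=1$.

The first four moves come from evident isomorphisms. For (a), change the variable $h$ and rescale $d$. For (b), replace $(u,d)$ by $(d,-su)$. Both sides of (c) give the same down-up algebra, and (d) holds because $h-ud$ is central in $L(h+1,1,1)$. The isomorphisms behind (e) do not respect the grading. They are a noncommutative version of Danielewski's construction of isomorphic cylinders \cite{Da89}.

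In Section \ref{sec:nn} we start, as in \cite{ChS16}, from a canonical quotient which is a domain. We do not need the classification of these quotients in \cite{RS06,SV15}, because an index argument shows that the induced isomorphism is graded. In Section \ref{sec:n} we compare the bimodule resolutions given by two presentations of one algebra. By a theorem of Quillen the comparison maps have scalar determinants, and this determines $g$. The idea of telling presentations apart by Reidemeister torsion comes from topology and group theory, see \cite{Mi66,LM93}.

When $L=L(f,s,g)$ and $L'=L(f',s',g')$ are isomorphic, we fix an isomorphism and use it to identify them. Primes mark the objects built from the second presentation. The abelianization is
\[
 \abel L=\KK[u,d,h]/\big((f-h)u,\ (f-h)d,\ (1-s)ud-g\big).
\]
We often use that in a $\ZZ$-graded domain the top and bottom degrees of elements are additive.

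\section{Non noetherian generalized down-up algebras}\label{sec:nn}

This section proves Theorem \ref{main} for $rs=0$. If $r=0$, move (a) lets us take $f=0$. There are then four types:
\[
\begin{array}{ll}
 \text{I. } f=0,\ s\neq0, & \text{II. } r\neq0,\ s=0,\ g\neq0,\\
 \text{III. } f=0,\ s=0,\qquad & \text{IV. } r\neq0,\ s=0,\ g=0.
\end{array}
\]
It is enough to prove two statements.

\begin{proposition}\label{p:const}
If $L(0,s,g)\cong L(0,s',g')$, then $s=s'$ and $g'(h)=c\,g(ah)$ for some $a,c\in\KK^\times$.
\end{proposition}

\begin{proposition}\label{p:szero}
If $r\neq0$ and $L(f,0,g)\cong L(f',s',g')$, then $(f,0,g)\sim(f',s',g')$.
\end{proposition}

Put $\omega=h$ in types I and III, and $\omega=g(f^{-1}(h))-ud$ in type II. Then $d\omega=0=\omega u$ and $\omega h=h\omega$. Define $I=\id{\omega}$ in types I and II, and $I=\id{h,\,ud-g(0)}$ in type III.

In types I and II the quotient $B=L/I$ is a generalized Weyl algebra over a polynomial ring $\KK[z]$. In type I it is $\KK\id{u,d}/(du-sud-g(0))$ and $z=ud$, and in type II we have $z=h$. So $B$ is a graded domain of Gelfand--Kirillov dimension $2$, with $B_0=\KK[z]$, $B_n=u^nB_0$ and $B_{-n}=B_0d^n$ for $n\geq0$.

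\begin{lemma}\label{l:quot}
Let $L=L'$ be non noetherian.
\begin{enumerate}[(i)]
 \item If $L$ has type I or II, then $L'$ has type I or II, and $I=I'$.
 \item If $L$ has type III, then so does $L'$. Each of the conditions $g=0$ and $g(0)=0$ holds for both or for neither. If $g\neq0$, then $I=I'$.
 \item If $L$ has type IV, then so does $L'$, and $\id u=\id{u'}$, $\id d=\id{d'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the minimal ideals among those whose quotient is a domain of Gelfand--Kirillov dimension at least $2$. In types I--III, a quotient that is a domain satisfies $\omega=0$ or $u=d=0$, and in the second case it is a quotient of $\KK[h]/(g)$. So in types I and II the only such minimal ideal is $I$.

In type III, if $h=0$ in a domain, then $du=g(0)$ is a scalar and so $u$ and $d$ commute. The domain is then a quotient of $L/I=\KK[u,d]/(ud-g(0))$, so there is no such ideal. In type IV we have $du=0$ and there are two, $\id u$ and $\id d$. This separates the three cases and proves (i). Since $\id d\id u=0$ and $\id u\id d\neq0$ in type IV, it also proves (iii).

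In type III, the number of ideals whose quotient is an infinite dimensional domain is one if $g(0)\neq0$, two if $g(0)=0\neq g$, and three if $g=0$. In the first two cases their intersection is $I$.
\end{proof}

For $\lambda$ in an extension field $K$ of $\KK$, the \textit{Verma module} $V(\lambda)$ is the universal $K\otimes L$-module generated by a vector $v_0$ with $dv_0=0$ and $hv_0=\lambda v_0$. It has basis $v_n=u^nv_0$, $n\geq0$, and
\[
 hv_n=f^n(\lambda)v_n,\qquad dv_n=g_n(\lambda)v_{n-1},\qquad\text{where } g_0=0,\quad g_{n+1}=sg_n+g\circ f^n.
\]
Here $f^n$ is the $n$th iterate. For $n\geq1$ we have $g_n=g\circ f^{n-1}$ if $s=0$, and $g_n\in s^{n-1}g+\KK$ if $f=0$.

In types I--III each $x\in I$ kills almost all the $v_n$, because the generators of $I$ do. So $x$ has finite rank, and its trace on $V(\lambda)$ is $\tr_x(\lambda)$ for a polynomial $\tr_x\in\KK[h]$. The elements $x=\omega p(h)$ show that $\{\tr_x:x\in I\}$ contains a nonzero ideal of $\KK[h]$.

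Suppose that $\lambda$ is transcendental over $\KK$. We claim that $V(\lambda)$ has a unique simple quotient $S(\lambda)$, on which each $x\in I$ has trace $\tr_x(\lambda)$. If $g_n\neq0$ for all $n\geq1$, then $V(\lambda)$ is itself simple. This covers type II, and type III with $g(0)\neq0$. In the other cases $h$ acts as $\lambda$ times the projection onto $Kv_0$, so $\id h$ kills every proper submodule. Hence there is a unique maximal submodule. Since $I^2\subseteq\id h$ in these cases, $I$ acts nilpotently on it, and the claim follows. Note that $S(\lambda)$ is finite dimensional exactly when $g_n=0$ for some $n\geq1$.

\begin{lemma}\label{l:verma}
Let $L=L'$, both of types I--III, with $I=I'$. Let $K$ be an algebraic closure of the rational function field $\KK(\lambda)$. There is $\tau\in\KK[h]$ of degree $1$ such that $S'(\lambda)\cong S(\tau(\lambda))$ and $\tr'_x=\tr_x\circ\,\tau$ for all $x\in I$.
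\end{lemma}
\begin{proof}
The elements of $I$ act on $M=S'(\lambda)$ with finite rank, and some have transcendental trace. If $\omega M\neq0$, this is a finite dimensional space stable under $h$ and killed by $d$. If $\omega M=0$, then $L$ has type III and $(ud-g(0))M$ is a nonzero space killed by $h$ and $d$. In both cases $M$ is a quotient of $V(\mu)$ for some $\mu\in K$.

Each $x\in I$ satisfies on $V(\mu)$ a nonzero polynomial over $\KK(\mu)$, so its trace on $M$ is algebraic over $\KK(\mu)$. Thus $\mu$ is transcendental, $M\cong S(\mu)$, and $\tr'_x(\lambda)=\tr_x(\mu)$ for all $x\in I$. The $\KK$-algebra generated by these traces lies in $\KK[\mu]$ and contains a nonzero ideal of it, so its normalization is $\KK[\mu]$. For the same reason its normalization is $\KK[\lambda]$. Hence $\mu=\tau(\lambda)$ with $\deg\tau=1$.
\end{proof}

\begin{lemma}\label{l:graded}
If $L=L'$ has type I or II, then the two gradings of $B$ coincide. In particular $u'\in\KK^\times u$ and $d'\in\KK^\times d$ in $B$.
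\end{lemma}
\begin{proof}
Each presentation has an antiautomorphism that fixes $h$ and exchanges $u$ and $d$. It preserves $I$ and reverses degrees. Composing the given isomorphism with these on both sides gives another isomorphism, so everything we prove has a mirror version.

Assume first that $g_n\neq0$ for all $n\geq1$. By Lemma \ref{l:verma} the same holds for $L'$, and $V'(\lambda)\cong V(\mu)$ with $\mu$ transcendental. The element $z$, viewed in $L$, acts on $v_j\in V(\mu)$ by a scalar $z_j$. For $j\geq1$ this scalar is transcendental, except in type I with $g$ constant. In that case the $z_j=g_j$ form an orbit of an invertible affine map that never returns to $g_0=0$, so they are distinct. Either way, a nonzero polynomial over $\KK$ vanishes at $z_j$ for only finitely many $j$.

Let $0\neq b\in B$ have top degree $n$. Write it as a sum of terms $u^ip(z)$ and $p(z)d^i$ and read this expression in $L$. For large $j$ the resulting operator sends $v_j$ to a nonzero multiple of $v_{j+n}$ plus lower terms. So it has finite dimensional kernel and cokernel, and its index $\dim\ker-\dim\operatorname{coker}$ is $-n$. Two lifts of $b$ differ by an operator of finite rank and therefore have the same index. Computing the index on $V'(\lambda)$ instead, we find that the top degree of $b$ is the same for both gradings. By the mirror statement so is the bottom degree.

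Now let $n\geq1$ be minimal with $g_n=0$, and define $n'$ likewise. Both presentations then have type I, with constant $g$ and $g'$. The classes of the $u^ihd^l$ are a basis of $I/I^2$, which as a left $B$-module is a direct sum of copies of $V(0)$. Its annihilator is $Bd^n$. Indeed, $d^n$ acts as zero because $(g_j)$ has period $n$, while $\sum_{i\leq j<n}p_j(u)d^j$ does not kill $v_i$ if $p_i\neq0$. Hence $Bd^n=B(d')^{n'}$. The units of $B$ are scalars, so $d^n\in\KK^\times(d')^{n'}$. Therefore $d$ is homogeneous of degree $-n'/n$ for the second grading, and $n=n'$ by symmetry. By the mirror statement $u$ has degree $1$.

The last assertion holds because $B_1$ and $B_{-1}$ are free of rank one over $\KK[z]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:const}]
In type I, Lemma \ref{l:graded} and the relation $du-sud=g(0)$ of $B$ show that $s=s'$, and that $g(0)=0$ if and only if $g'(0)=0$. In type III the same follows from Lemma \ref{l:quot}, which also settles the case $g=0$ of that type. So we may assume $I=I'$.

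The image of $I$ in $\abel L$ is the ideal generated by $h$. It is isomorphic to $h\KK[h]/g\KK[h]$ if $s=1$ and $g(0)=0$, and to $h\KK[h]/hg\KK[h]$ otherwise. Comparing dimensions, either $g=g'=0$, or both are nonzero of the same degree. Assume the latter.

Let $\tau=ah+b$ be given by Lemma \ref{l:verma}. Since $\tr_h=h$, we have $\tr'_h=\tau$. Let $\xi\in\overline\KK$ be a nonzero root of $g'$. The vectors $v_n$ with $n\geq1$ span a submodule of $V'(\xi)$ isomorphic to $V'(0)$. The quotient is the character $\chi:(u',d',h')\mapsto(0,0,\xi)$. Additivity of traces gives
\[
 \chi(h)=\tau(\xi)-\tau(0)=a\xi\neq0.
\]
In the local ring of $\overline\KK\otimes\abel L$ at $\chi$ both $h$ and $h'$ are invertible, so $u,d,u',d'$ vanish. Its length is therefore both the multiplicity of $\xi$ in $g'$ and that of $a\xi$ in $g$. Exchanging the presentations replaces $a$ by $a^{-1}$. So $g'(h)$ and $g(ah)$ have the same nonzero roots with the same multiplicities. Their degrees agree, hence they are proportional.
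\end{proof}

\begin{proof}[Proof of Proposition \ref{p:szero}]
Suppose both presentations have type II. By Lemma \ref{l:graded}, in $B$ we have $h'=\tau(h)$ with $\deg\tau=1$, and $u',d'$ are multiples of $u,d$. The relations give $\tau\circ f=f'\circ\tau$ and $g'\circ\tau\in\KK^\times g$, which is move (a).

Suppose $L$ has type II and $L'$ has type I. Then $g(h)=du$ is a multiple of $d'u'=s'z'+g'(0)$, which generates the algebra $B_0=\KK[h]$. So $\deg g=1$. Moves (a) and (c) turn $L$ into type I, and Proposition \ref{p:const} applies.

In type IV, Lemma \ref{l:quot} shows that the algebra $\KK[h]=L/\id{u,d}$ and its bimodule $\id{u,d}/(\id d+\id u^2)=u\KK[h]$ are the same for both presentations. There $h'=\tau(h)$ with $\deg\tau=1$ and $u'\in\KK^\times u$, so again $\tau\circ f=f'\circ\tau$.
\end{proof}

\section{Noetherian generalized down-up algebras}\label{sec:n}

From now on $rs\neq0$. What remains of Theorem \ref{main} consists of three propositions.

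\begin{proposition}\label{p:exotic}
If $r$ and $s$ are roots of unity of the same order, then $L(rh,s,1)\cong L(sh,r,1)$.
\end{proposition}

\begin{proposition}\label{p:high}
If $L\cong L'$ and $\deg g\geq2$, then $(f,s,g)\sim(f',s',g')$.
\end{proposition}

\begin{proposition}\label{p:low}
If $L\cong L'$ and $g,g'\in\KK+\KK h$, then $(f,s,g)\sim(f',s',g')$.
\end{proposition}

Put $t=ud$. The degree zero part of $L$ is the polynomial ring $D=\KK[h,t]$, and $L_n=u^nD$, $L_{-n}=d^nD$ for $n\geq0$. For $p\in D$ we have $pu=u\sigma(p)$ and $dp=\sigma(p)d$, where $\sigma$ is the automorphism with $\sigma(h)=f$ and $\sigma(t)=st+g$. Inverting $u$ gives $D[u^{\pm1};\sigma]$. We filter $L$ by giving $h$ weight $1$ and $u,d$ a large weight. Then $\gr L$ is the quantum affine space $L(rh,s,0)$. In particular the units of $L$ are scalars.

\begin{proof}[Proof of Proposition \ref{p:exotic}]
Let $n$ be the common order; we may assume $n\geq2$. The element $w=1+(s-1)t$ satisfies $\sigma(w)=sw$. So $L=L(rh,s,1)$ is the subalgebra of $\KK[h,w][u^{\pm1};\sigma]$ generated by $u$, $h$, $w$ and $u^{-1}(w-1)$. The element $X=u^n$ is central. Since $u^nd^n=\prod_{l=0}^{n-1}\sigma^{-l}(t)$ is a nonzero multiple of $w^n-1$, we have $w^n\equiv1$ modulo $XL$. The same description applies to $L'=L(sh,r,1)$, with $h'u=suh'$ and $w'u=ruw'$.

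Choose $i,j\geq1$ with $s=r^i$ and $r=s^j$, so that $ij\equiv1\pmod n$. The formulas
\begin{align*}
 w'&=w^j+Xh, & h'&=X^{-1}\big(w-(w')^i\big),\\
 w&=(w')^i+Xh', & h&=X^{-1}\big(w'-w^j\big)
\end{align*}
define mutually inverse isomorphisms between $L[u^{-1}]$ and $L'[u^{-1}]$ that fix $u$. Clearly $w'$ and $u^{-1}(w'-1)=u^{-1}(w^j-1)+u^{n-1}h$ lie in $L$. So does $h'$, because $w-(w')^i\equiv w-w^{ij}\equiv0$ modulo $XL$. Thus $L'\subseteq L$, and the symmetry of the formulas gives equality.
\end{proof}

The other two proofs need some preparation. Let $E=L\otimes L^{\mathrm{op}}$. In the free algebra put $\rho_h=du-sud-g$, $\rho_u=hu-uf$ and $\rho_d=dh-fd$. They satisfy
\[
 d\rho_u-\rho_du-rs(\rho_ud-u\rho_d)-r(h\rho_h-\rho_hh)=0.
\]
This gives a complex of graded free bimodules
\begin{equation}\label{res}
 0\to F_3\xrightarrow{\partial_3}F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0
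\end{equation}
with ordered bases $[\Omega]$; $[\rho_h],[\rho_u],[\rho_d]$; $[h],[u],[d]$; and $[1]$. Here $\partial_1[a]=a[1]-[1]a$. The map $\partial_2$ replaces each word $a_1\cdots a_l$ of a relation by $\sum_i a_1\cdots a_{i-1}[a_i]a_{i+1}\cdots a_l$, and
\[
 \partial_3[\Omega]=d[\rho_u]-[\rho_d]u-rs([\rho_u]d-u[\rho_d])-r(h[\rho_h]-[\rho_h]h).
\]
The associated graded complex is the Koszul bimodule resolution of $\gr L$, so \eqref{res} is a resolution of $L$.

For $c\in\KK^\times$, let $\theta_c$ be the automorphism that acts on $L_n$ by $c^n$. A \textit{skew pair} in a domain is a pair of nonzero elements with $ab=c\,ba$ for a scalar $c\neq1$. A filtered algebra whose associated graded algebra is a commutative domain has no skew pairs.

The next lemma is essentially known. Part (i) is the invariance of the Nakayama automorphism, as used in \cite{LMZ17}. For (iii) compare \cite{CL09}.

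\begin{lemma}\label{l:can}
Let $L=L'$.
\begin{enumerate}[(i)]
 \item The automorphism $\nu=\theta_{rs}$ equals $\theta'_{r's'}$.
 \item We have $r=s=1$ if and only if $r'=s'=1$.
 \item Let $z\neq0$ be normal, and define $\theta$ by $az=z\theta(a)$. Then $\theta|_D=\sigma^n$, $\theta(u)=c_1u$ and $\theta(d)=c_2d$, for some $n\in\ZZ$ and $c_1,c_2\in\KK^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the formula for $\partial_3$, the bimodule $\Ext^3_E(L,E)$ is free as a right $L$-module on the class $e$ dual to $[\Omega]$, and $ae=e\,\theta_{rs}(a)$. Such a generator is unique up to a scalar, which proves (i). If $r=s=1$, then $\gr L$ is commutative. If $r'\neq1$, we may take $f'=r'h$, and then $h',u'$ is a skew pair. So $r=s=1$ forces $r'=1$, and (i) gives $s'=1$.

For (iii), comparing top and bottom degrees shows that $\theta$ is graded. If $z_n$ is the top component of $z$, then $z_n\theta(p)=pz_n=z_n\sigma^n(p)$ for $p\in D$. Finally, $\theta(u)$ and $\theta(d)$ generate the free $D$-modules $L_1$ and $L_{-1}$.
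\end{proof}

Let $G$ be the group of automorphisms of $L=L'$ that are both of the form $\theta_c$ and of the form $\theta'_{c'}$. If $G$ is infinite, its eigenspaces are the homogeneous components for either grading, so the two gradings agree up to sign. In this case we put $m=3$. If $G$ is finite we put $m=|G|$, and its eigenspaces are the components of either grading taken modulo $m$. In both cases $u',h',d'$ are homogeneous of degrees $\varepsilon,0,-\varepsilon$ for the first grading modulo $m$, where $\varepsilon$ generates $\ZZ/m$.

\begin{lemma}\label{l:G}
Let $L=L'$, $\deg g\geq2$ and $(r,s)\neq(1,1)$. Then $G$ contains $\theta_r,\theta_s,\theta'_{r'},\theta'_{s'}$. Moreover $\id{u,d}=\id{u',d'}$ and $\deg g=\deg g'$.
\end{lemma}
\begin{proof}
We first show that $\theta_r\in G$. We may assume $r\neq1$ and $f=rh$. Then $\theta=\theta_r^{-1}$ is induced by the normal element $h$, so it has the form of Lemma \ref{l:can}(iii) for the second presentation. The quotient of $L$ by the ideal generated by the image of $\theta-1$ is
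\[
 \KK[h]/(g)=L'/\id{(\sigma')^n(h')-h',\ (c_1-1)u',\ (c_2-1)d'},
\]
and it has finite dimension at least $2$. So $(\sigma')^n(h')-h'$ is not a nonzero constant. If it had degree $1$, we could assume $f'=r'h$, and the right side would be the quotient of $\KK\id{u',d'}/(d'u'-s'u'd'-g'(0))$ by the ideal generated by a subset of $\{u',d'\}$. Such a quotient has dimension $0$, $1$ or $\infty$. Hence $\theta(h')=h'$. Finite dimensionality now gives $g'\neq0$, and the third relation gives $c_1c_2=1$. So $\theta_r\in G$.

Since $\nu\in G$, also $\theta_s\in G$, and $G\neq1$. For $1\neq\theta\in G$ the image of $\theta-1$ generates both $\id{u,d}$ and $\id{u',d'}$. Their codimensions give $\deg g=\deg g'$, and the rest follows by symmetry.
\end{proof}

We use the following case of a theorem of Quillen.

\begin{theorem}[{\cite[\S6, Theorem 7]{Qu73}}]\label{quillen}
Let $T$ be a ring with an exhaustive filtration $T_0\subseteq T_1\subseteq\cdots$. If $T_0$ is semisimple and $\gr T$ is noetherian of finite global dimension, then $K_i(T_0)\to K_i(T)$ is an isomorphism for all $i\geq0$.
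\end{theorem}

\begin{lemma}\label{l:det}
Let $m\geq1$, and let $\alpha:P\to P'$ be an isomorphism of $\ZZ/m$-graded free $E$-modules with finite homogeneous bases.
\begin{enumerate}[(i)]
 \item The two bases have the same number of elements in each degree.
 \item Let $E\to R$ be an algebra map to a nonzero commutative algebra which kills the components of nonzero degree. Then $R\otimes_E\alpha$ has determinant in $\KK^\times$ in each degree.
\end{enumerate}
The same holds with the Weyl algebra $A_1=\KK\id{u,d}/(du-ud-1)$ in place of $L$.
\end{lemma}
\begin{proof}
Graded $E$-modules are modules over the smash product $T=E\#\KK^{\ZZ/m}$. This ring is filtered with $T_0=\KK^m$ and $\gr T=(\gr E)\#\KK^{\ZZ/m}$. Since $\gr E$ is a quantum affine space, Theorem \ref{quillen} applies. So $K_0(T)$ is free on the $m$ shifts of $E$, which gives (i). Also, $K_1(T)$ is generated by the scalar automorphisms of these shifts. The determinant in (ii) defines a homomorphism $K_1(T)\to R^\times$, whose values therefore lie in $\KK^\times$.
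\end{proof}

\begin{lemma}\label{l:comp}
Let $L=L'$, and suppose that $u',h',d'$ are homogeneous of degrees $\varepsilon,0,-\varepsilon$ modulo $m$. There are $\kappa\in\KK^\times$ and $\ZZ/m$-graded isomorphisms $\Phi:F_1\oplus F_2'\to F_1'\oplus F_2$ and $\Psi:F_2\oplus F_2'\to F_2'\oplus F_2$ such that
\begin{equation}\label{comp}
 (\partial_1',0)\Phi=(\partial_1,0),\qquad
 \Phi(\partial_2\oplus1)=(\partial_2'\oplus1)\Psi,\qquad
 \Psi\binom{\partial_3}{0}=\kappa\binom{\partial_3'}{0}.
\end{equation}
\end{lemma}
\begin{proof}
Choose a graded map of resolutions $\alpha:F\to F'$ with $\alpha_0=1$. On $\Ext^3_E(L,E)$ it sends $e'$ to $\kappa e$ for some $\kappa\in\KK^\times$. So $\alpha_3-\kappa=\eta\partial_3$ for a graded map $\eta:F_2\to F_3'$. After replacing $\alpha_2$ by $\alpha_2-\partial_3'\eta$, we may take $\alpha_3=\kappa$. Now $\alpha$ induces isomorphisms between the kernels and between the cokernels of $\partial_2$ and $\partial_2'$. Hence
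\[
 0\to F_2\xrightarrow{\binom{\partial_2}{-\alpha_2}}F_1\oplus F_2'\xrightarrow{(\alpha_1,\partial_2')}F_1'\to0
\]
is split exact. Choose a graded retraction $(\beta_1,\beta_2)$ of the first map, so that $\beta_1\partial_2=1+\beta_2\alpha_2$. Then
\[
 \Phi=\begin{pmatrix}\alpha_1&\partial_2'\\ \beta_1&\beta_2\end{pmatrix},\qquad
 \Psi=\begin{pmatrix}\alpha_2&1\\ 1+\beta_2\alpha_2&\beta_2\end{pmatrix}
\]
are invertible and satisfy \eqref{comp}.
\end{proof}

Suppose that $\deg g\geq2$ and $\id{u,d}=\id{u',d'}$. Put
\[
 \Lambda=L/\id{u,d}=\KK[h]/(g),\qquad R=\Lambda\otimes\Lambda=\KK[x,y]/(g(x),g(y)),
\]
where $x=h\otimes1$ and $y=1\otimes h$. Write the class of $h'$ in $\Lambda$ as $\psi(h)$ with $\deg\psi<\deg g$. If $\deg\psi=1$, then $g'\circ\psi\in\KK^\times g$, because $g'$ is the minimal polynomial of this class up to a scalar. For $p\in\KK[h]$ let $\nabla p$ be the polynomial $(p(x)-p(y))/(x-y)$. Denoting $R\otimes_E-$ by a bar, we have
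\begin{equation}\label{bar}
 \bar\partial_1=(x-y,0,0),\quad
 \bar\partial_2=\diag\big(-\nabla g,\ x-f(y),\ y-f(x)\big),\quad
 \bar\partial_3=-r\,(x-y,0,0)^{\mathsf t}.
\end{equation}
The same formulas hold for $F'$, with $\psi(x),\psi(y)$ in place of $x,y$.

Smith's algebras are not covered by Lemma \ref{l:G}, and for them we use the torsion of the whole resolution.

\begin{lemma}\label{l:smith}
If $L(h+1,1,g)=L(h+1,1,g')$ and $\deg g\geq2$, then $\id{u,d}=\id{u',d'}$ and $\psi\in\pm h+\KK$.
\end{lemma}
\begin{proof}
Both ideals are the kernel of $L\to\abel L$. Apply Lemma \ref{l:comp} with $m=1$. We first prove that
\begin{equation}\label{norm}
 \kappa\det\bar\Phi=\det\bar\Psi.
\end{equation}
Let $Q$ be the division ring of fractions of $E$. Since $\gr E$ is a commutative polynomial ring, the leading coefficient of the symbol, for a fixed monomial order, extends to a homomorphism $Q^\times\to\KK^\times$ which is the identity on $\KK^\times$. Let $\Det$ be its composite with the Dieudonn\'e determinant. By Theorem \ref{quillen} we have $K_1(E)=\KK^\times$, so $\Det\alpha=\det\bar\alpha$ for every invertible matrix $\alpha$ over $E$.

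The complex $Q\otimes_EF$ is exact. Choose a section $p$ of $\partial_1$ and a retraction $q$ of $\partial_3$ over $Q$, and consider the torsion
\[
 \mathsf T(F)=\Det\begin{pmatrix}\partial_2&p\\ q&0\end{pmatrix},
\]
where the matrix maps $Q\otimes(F_2\oplus F_0)$ to $Q\otimes(F_1\oplus F_3)$. Other choices of $p,q$ multiply it by unitriangular matrices, and adding an identity summand to $\partial_2$ does not change its determinant. Thus \eqref{comp} gives $\mathsf T(F')=\kappa\,\mathsf T(F)\Det\Phi/\Det\Psi$.

Put $U=u\otimes1-1\otimes u\in E$. Take $p[1]=U^{-1}[u]$, $q[\rho_d]=U^{-1}[\Omega]$ and $q[\rho_h]=q[\rho_u]=0$. In the ordered bases $[1],[\rho_u],[\rho_h],[\rho_d]$ and $[u],[h],[d],[\Omega]$ the matrix is triangular, with diagonal $U^{-1},-U,-U,U^{-1}$. So $\mathsf T(F)$ is a sign that does not depend on $g$. The same computation applies to $F'$, and \eqref{norm} follows.

Put $\delta=x-y$ and $\delta'=\psi(x)-\psi(y)$, and let $w\in R$ be the $(1,1)$ entry of $\bar\Phi^{-1}$. The first and third equations of \eqref{comp} give $\delta'=w\delta$ and $\bar\Psi_{11}\delta=\kappa w\delta$. The second, together with \eqref{norm}, gives for the adjugate matrices
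\[
 \adj(\bar\partial_2'\oplus1)=\kappa^{-1}\,\bar\Psi\,\adj(\bar\partial_2\oplus1)\,\bar\Phi^{-1}.
\]
As $\delta\,\nabla g=0$ in $R$, the matrix $\delta\adj(\bar\partial_2\oplus1)$ has $\delta(1-\delta^2)$ in position $(1,1)$ and zeros elsewhere. Multiplying by $\delta$ and comparing $(1,1)$ entries, we get $\delta(1-w^2\delta^2)=w^2\delta(1-\delta^2)$. That is,
\[
 (w^2-1)\delta=0.
\]
In particular $(\delta')^2=\delta^2$. If the characteristic is not $2$, the image of this equality in $(\Lambda/\KK)\otimes(\Lambda/\KK)$ reads $\psi\otimes\psi=h\otimes h$, so $\psi\in\pm h+\KK$.

In characteristic $2$, write $\psi=h+\varphi$ and $n=\deg g$. Then $\delta\,\nabla\varphi=(w-1)\delta$ in $R$, and so
\[
 \nabla(\varphi^2)=\delta(\nabla\varphi)^2=(w-1)^2\delta=0.
\]
Write $\varphi^2=ag+b$ in $\KK[h]$, with $a,b$ of degree less than $n$. Then $a(y)\nabla g+\nabla b=0$ in $R$. The coefficient of $x^{n-1}$ shows that $a=0$, and then $\nabla b=0$ shows that $b$ is constant. Hence $\varphi$ is constant.
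\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
\textit{The case $r=s=1$.} By Lemma \ref{l:can} we have $r'=s'=1$, and by (a) we may take $f,f'\in\{h,h+1\}$. The abelianization is $(\KK[h]/(g))[u,d]$ for $f=h$ and $\KK[h]/(g)$ for $f=h+1$, so $f=f'$. If $f=h+1$, Lemma \ref{l:smith} and moves (a), (b) finish the proof.

If $f=h$, the kernel of $L\to\abel L$ is $g(h)L=g'(h')L$, so $g'(h')\in\KK^\times g(h)$. Comparing top and bottom degrees gives $h'\in D$, and comparing degrees in $t$ gives $h'\in\KK[h]$. By symmetry $\KK[h]=\KK[h']$, and (a) applies.

From now on $(r,s)\neq(1,1)$. Lemma \ref{l:G} applies, and $m\geq2$. By Lemmas \ref{l:det} and \ref{l:comp}, in each degree $j\in\ZZ/m$ the determinants of $\bar\partial_2$ and $\bar\partial_2'$ agree up to a factor in $\KK^\times$. We use this for $j=1$.

\textit{The case $m\geq3$.} By \eqref{bar} the determinant for $F$ is $x-f(y)$, which is not a scalar. The determinant for $F'$ is $1$ unless $\varepsilon=\pm1$. So after move (b) we may assume $\varepsilon=1$, and then
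\[
 \psi(x)-f'(\psi(y))=a\,(x-f(y))\qquad\text{for some }a\in\KK^\times.
\]
Hence $\psi=ah+b$ and $f'\circ\psi=af+b=\psi\circ f$ for some $b\in\KK$. In particular $r=r'$. Since $u$ and $u'$ lie in the same eigenspace of $G$ and $\nu\in G$, we also have $rs=r's'$. The triples are therefore related by (a).

\textit{The case $m=2$.} Now the characteristic is not $2$, the scalars $r,s,r',s'$ are $\pm1$, and $rs=r's'$. The determinant for $F$ is
\[
 P_f=(x-f(y))(y-f(x))=2xy-r(x^2+y^2)-\gamma(1-r)(x+y)+\gamma^2.
\]
Its image in $(\Lambda/\KK)\otimes(\Lambda/\KK)$ is $2h\otimes h$, and for $F'$ we obtain $2\psi\otimes\psi$. So $\deg\psi=1$. After (a) we may assume $\psi=h$ and $g=g'$, and then $P_f=P_{f'}$ in $R$. If $r=r'=1$, this gives $\gamma'=\pm\gamma$. If $r=r'=-1$, it gives $\gamma'=\gamma$. In both cases the triples are equal or related by (b).

It remains to exclude $r\neq r'$. By symmetry let $(r,s)=(1,-1)$ and $(r',s')=(-1,1)$. Translating $h$ and $h'$ by the same scalar, assume $\gamma'=0$. Setting $x=y$ in $P_f=P_{f'}$ shows that we may take $g=h^2-\gamma^2/4$. If $\gamma=0$, then $\abel L$ is a domain and $\abel{(L')}$ is not. If $\gamma\neq0$, then
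\[
 u'\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad d'\mapsto0,\qquad
 h'\mapsto\frac\gamma2\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
defines a simple module of dimension $2$ over $\overline\KK$. View it through the first presentation. The elements $u$ and $d$ shift the eigenvalues of $h$ by $\gamma$ and $-\gamma$. By simplicity the eigenvalues are $\lambda$ and $\lambda+\gamma$ for some $\lambda$, and $u,d$ are nonzero multiples of the two off-diagonal matrix units. So $g(h)=du+ud$ is a nonzero scalar. But $g(\lambda)=g(\lambda+\gamma)$ forces $\lambda=-\gamma/2$, a root of $g$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Move (a) brings a triple to one with $f\in\{h,h+1\}$ and $g\in\{0,1,h\}$, or with $f=rh$, $r\neq1$ and $g\in\{0,1,h,h+1\}$. The conditions on these normal forms that we derive do not depend on the field, so we may assume that $\KK$ is algebraically closed. Let $Y$ be the reduced variety of characters of $L$.

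\textit{The case $r=s=1$.} This case is closed under isomorphism by Lemma \ref{l:can}. For the triples $(h,1,0)$, $(h,1,h)$, $(h+1,1,0)$ and $(h+1,1,h)$, the dimension of $Y$ is $3,2,1,0$ respectively. For the two with $g=1$, $Y$ is empty, and they are related by (d).

In the other cases, (a) and (c) leave the following list, where $c,r,s\neq1$.
\[
\begin{array}{rll@{\qquad}rll}
 1.&(h,c,0)&\text{two planes} & 7.&(ch,1,1)&\text{empty}\\
 2.&(ch,1,0)&\text{a plane and a line} & 8.&(ch,1,h+1)&\text{a point}\\
 3.&(h+1,c,0)&\text{a line} & 9.&(rh,s,0)&\text{three concurrent lines}\\
 4.&(h,c,h)&\text{a plane} & 10.&(rh,s,h)&\text{two concurrent lines}\\
 5.&(h,c,1)&\KK^\times\times\KK & 11.&(rh,s,h+1)&\KK^\times\text{ and a point}\\
 6.&(h+1,c,1)&\text{empty} & 12.&(rh,s,1)&\KK^\times
\end{array}
\]
The variety $Y$, shown next to each triple, separates all the families except 6 and 7.

\textit{Families 1--8.} In families 6--8 there is a largest quotient $W$ that is a noncommutative domain without skew pairs. In 7 and 8, the relations $hu=cuh$ and $dh=chd$ show that $W=L/\id h=A_1$. In 6, the element $du-ud$ satisfies the same two relations, and $W=L/\id{du-ud}=\KK[h][u^{\pm1};\sigma]$. The units of $W$ separate 6 from 7.

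By (a) and (b) it suffices to recover $\{c,c^{-1}\}$ from $\nu=\theta_c$. In families 1--4, the image of $\nu-1$ generates $J=\id{u,d}$, and the eigenvalues of $\nu$ on $J/J^2$ are $c$ and $c^{-1}$. In families 5 and 6, the units of $\abel L$, respectively $W$, modulo scalars form an infinite cyclic group. Its generators are $u^{\pm1}$, which $\nu$ multiplies by $c^{\pm1}$.

In families 7 and 8 we have $\theta_c=\theta'_{c'}$ on $A_1$. If $c$ has infinite order, the two gradings of $A_1$ agree up to sign, so $c'=c^{\pm1}$. If $c$ has order $m$, then $u'$ is homogeneous of some degree $\varepsilon$ modulo $m$, and $c'=c^\varepsilon$. The two Koszul bimodule resolutions of $A_1$ have bases in degrees $0;\pm1;0$ and $0;\pm\varepsilon;0$. Schanuel's lemma and Lemma \ref{l:det}(i) give $\varepsilon=\pm1$.

\textit{Families 9--12.} We use a variant of a bimodule argument from \cite[\S4]{CM00}. Each one dimensional component of the smooth locus of $Y$ is isomorphic to $\KK^\times$. Attach to it the set of ratios $\xi_2/\xi_1$ of its distinct points that occur, in this order, on the diagonal of a nonsplit upper triangular representation of dimension $2$. The automorphisms of $\KK^\times$ are the maps $\xi\mapsto a\xi^{\pm1}$, so this set is well defined up to inversion.

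On the component $u\neq0$ take $u$ as coordinate, and diagonalize $u$ in such a representation. On the diagonal, $D$ acts by evaluation at the fixed point of $\sigma$. The corner entry is a nonzero tangent vector $v$ at that point. The relation $pu=u\sigma(p)$ says that $v\circ\sigma=(\xi_2/\xi_1)v$, and every such $v$ gives a representation. So the set is $\{r,s\}$. By (b), the component $d\neq0$ gives $\{r^{-1},s^{-1}\}$. In family 9 there is a third component $h\neq0$, and diagonalizing $h$ gives $\{r,r^{-1}\}$.

In each family $\{r,s\}$ occurs, up to inversion, on a majority of the components. So after (b) we may assume $\{r',s'\}=\{r,s\}$, and only $(r',s')=(s,r)$ with $r\neq s$ needs attention. In family 9 the third component gives $r'=r^{\pm1}$, so $s=r^{-1}$ and (b) applies. In families 10 and 11, moves (a) and (c) apply.

In family 12, consider the group generated by the automorphisms of Lemma \ref{l:can}(iii), and its subgroup $N$ acting trivially on $\abel L=\KK[u^{\pm1}]$. An element of $N$ fixes $u$ and $d$, hence $t$. So it restricts to $\sigma^n$ with $s^n=1$, and it multiplies $h$ by $r^n$. Conversely, if $n\geq1$ and $s^n=1$, then $u^n$ is normal and induces this automorphism. Computing $N$ from both presentations, we obtain
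\[
 \{r^n: n\in\ZZ,\ s^n=1\}\cong\{s^n:n\in\ZZ,\ r^n=1\}.
\]
If exactly one of $r,s$ is a root of unity, one group is trivial and the other is infinite, which is impossible. If $r$ and $s$ have finite orders $a$ and $b$, the groups have orders $a/\gcd(a,b)$ and $b/\gcd(a,b)$. So $a=b$, and (e) applies.

Finally, suppose that neither is a root of unity. Then $(\sigma')^n(t')\in\KK t'$ only for $n=0$. So Lemma \ref{l:can}(iii), applied to the normal element $h$ and the second presentation, gives $\theta_r\in G$. Thus $G$ is infinite and the gradings agree up to sign. Hence $(u',d')$ is $(u,d)$ or $(d,u)$ up to scalars. The third relation gives $r=s$ or $r=s^{-1}$, and in the second case (b) applies. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{LMZ17}
\bibitem[BJ01]{BJ01} V. V. Bavula and D. A. Jordan, \textit{Isomorphism problems and groups of automorphisms for generalized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 769--794.
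\bibitem[BR98]{BR98} G. Benkart and T. Roby, \textit{Down-up algebras}, J. Algebra \textbf{209} (1998), 305--344.
\bibitem[CL09]{CL09} P. A. A. B. Carvalho and S. A. Lopes, \textit{Automorphisms of generalized down-up algebras}, Comm. Algebra \textbf{37} (2009), 1622--1646.
\bibitem[CM00]{CM00} P. A. A. B. Carvalho and I. M. Musson, \textit{Down-up algebras and their representation theory}, J. Algebra \textbf{228} (2000), 286--310.
\bibitem[CS04]{CS04} T. Cassidy and B. Shelton, \textit{Basic properties of generalized down-up algebras}, J. Algebra \textbf{279} (2004), 402--421.
\bibitem[ChS16]{ChS16} S. Chouhy and A. Solotar, \textit{Isomorphisms of non noetherian down-up algebras}, arXiv:1611.02645.
\bibitem[Da89]{Da89} W. Danielewski, \textit{On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.
\bibitem[Ga16]{Ga16} J. Gaddis, \textit{The isomorphism problem for quantum affine spaces, homogenized quantized Weyl algebras, and quantum matrix algebras}, arXiv:1605.08711.
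\bibitem[LR20]{LR20} S. A. Lopes and F. Razavinia, \textit{Structure and isomorphisms of quantum generalized Heisenberg algebras}, arXiv:2009.05270.
\bibitem[LMZ17]{LMZ17} J.-F. L\"u, X.-F. Mao and J. J. Zhang, \textit{Nakayama automorphism and applications}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2425--2460.
\bibitem[LM93]{LM93} M. Lustig and Y. Moriah, \textit{Generating systems of groups and Reidemeister--Whitehead torsion}, J. Algebra \textbf{157} (1993), 170--198.
\bibitem[Mi66]{Mi66} J. Milnor, \textit{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.
\bibitem[Qu73]{Qu73} D. Quillen, \textit{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.
\bibitem[RS06]{RS06} L. Richard and A. Solotar, \textit{Isomorphisms between quantum generalized Weyl algebras}, J. Algebra Appl. \textbf{5} (2006), 271--285.
\bibitem[Sm90]{Sm90} S. P. Smith, \textit{A class of algebras similar to the enveloping algebra of $\mathrm{sl}(2)$}, Trans. Amer. Math. Soc. \textbf{322} (1990), 285--314.
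\bibitem[SV15]{SV15} M. Su\'arez-Alvarez and Q. Vivas, \textit{Automorphisms and isomorphisms of quantum generalized Weyl algebras}, J. Algebra \textbf{424} (2015), 540--552.
\end{thebibliography}

\end{document}
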